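\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[includeheadfoot, margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem*{stone}{Stone's Theorem}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\newtheorem*{remark}{Remark}

\DeclareMathOperator{\so}{\mathfrak{s}}
\DeclareMathOperator{\ra}{\mathfrak{r}}
\DeclareMathOperator{\Spec}{Spec}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\KB}{\mathbf{KB}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Amp}{\mathbf{Amp}_\star}
\newcommand{\Ord}{\Sigma\textnormal{-}\mathbf{Ord}}
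\newcommand{\sle}{\sqsubseteq}
\newcommand{\up}{^{\uparrow}}
\newcommand{\down}{^{\downarrow}}

\title{Stone duality for ample inverse semigroupoids -- a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Cordeiro's duality between ample inverse semigroupoids and $\Sigma$-ordered inverse semigroups, with the same objects and morphisms as in the original theorem. It assumes only Stone's theorem for Boolean algebras and elementary facts about inverse semigroups and topology.

The main observation is that the map $a\mapsto\{x:ax\neq0\}$ is an isomorphism on each principal ideal of a $\Sigma$-ordered inverse semigroup. It therefore induces a local homeomorphism between spaces of ultrafilters, and this is the source map of the dual semigroupoid. No actions, semidirect products or germs are needed, and morphisms are dualized by taking preimages.
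\end{abstract}

\maketitle

\section{Introduction}

Stone duality \cite{Stone} recovers a compact zero-dimensional Hausdorff space from its clopen subsets. In its non-commutative versions the points are arrows, and the clopen sets are replaced by compact-open bisections, which can be multiplied as well as compared. For ample groupoids this is the work of Lawson \cite{Law10} and Lawson--Lenz \cite{LL}; see \cite{Law22} for a full account.

The theory has been extended to ample categories by Kudryavtseva--Lawson \cite{KL17}, Cockett--Garner \cite{CG} and Kudryavtseva \cite{Kud}, and Bice--Jones--Kudryavtseva \cite{BJK} have recently obtained a representation theorem involving ample semicategories. In these settings, inclusion is the natural order of an inverse or restriction semigroup.

An inverse semigroupoid need not have identity arrows, and inclusion of its bisections is in general different from their canonical order. Cordeiro \cite{Cor} therefore axiomatized inclusion as a second order, and proved that the resulting \emph{$\Sigma$-ordered inverse semigroups} are dual to ample inverse semigroupoids. His is the only earlier proof we know of. It starts from the ultrafilters of idempotents for the canonical order, lets the semigroup act on them through the Munn representation, forms a semidirect product, and passes to a topological quotient. Morphisms need a separate construction on ultrafilters of idempotents, which is then lifted to germs.

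Our goal is to prove the same theorem directly. We take the arrows to be the ultrafilters for the \emph{second} order, and the vertices to be the ultrafilters in the poset of supports $d(a)=\{x:ax\neq0\}$. Lemma \ref{lem:support} shows that $d$ is locally an isomorphism of Boolean algebras. Stone's theorem then provides both topologies, the source map, the \'etale property and the compactness of basic sets. The product of filters is associative for formal reasons and involves no choice of representatives. Finally, we show that the bisection functor is fully faithful, which leaves no second functor to construct and no naturality to check.

Several ingredients have earlier sources. Multiplying filters goes back to Lenz \cite{Lenz} and Lawson--Margolis--Steinberg \cite{LMS}, and in \cite{Law10,LL} arrows are filters and morphisms are dualized by preimages. Kudryavtseva--Lawson \cite{KL16} obtain \'etale spaces from ordered sets lying over Boolean algebras. On idempotents, equality of supports is the familiar relation defining the separative quotient of a semilattice (compare \cite{Lenz}). The two categories and the bisection functor are Cordeiro's, and the routine verifications of Section \ref{sec:categories} partly follow his. No result of \cite{Cor} is assumed.

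After a preliminary lemma on posets, the second section introduces the two categories and the functor $\KK$ between them. The third section proves that $\KK$ is a dual equivalence.

\subsection*{Notation and running conventions}

Compact spaces need not be Hausdorff. A continuous map is \emph{proper} if preimages of compact sets are compact.

We use the elementary theory of inverse semigroups \cite[Chapter 1]{Law98} freely. The inverse of $a$ is $a^*$, and $\leq$ is the canonical order. Thus $a\leq b$ is equivalent to each of $a=ba^*a$, $a=aa^*b$, $a^*\leq b^*$, and $a=be$ for some idempotent $e$. We write $\sle$, $\vee$ and $\wedge$ for the second order and its joins and meets, which are $\subseteq$, $\cup$ and $\cap$ in \cite{Cor}. Filters and principal ideals never refer to $\leq$.

\subsection{Locally Boolean posets}

Let $(P,\sle)$ be a poset with minimum $0$. We write $a\down=\{c:c\sle a\}$, and $F\up$ for the upward closure of a subset $F$. A \emph{filter} is a nonempty, downward directed, upward closed subset, and an \emph{ultrafilter} is a filter which is maximal among those omitting $0$. The space $\Spec(P)$ of ultrafilters has as a basis the sets
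\[U(a)=\{p\in\Spec(P):a\in p\},\qquad a\in P.\]

\begin{stone}[{\cite{Stone}; see also \cite[Section 2]{Law22}}]
If $P$ is a Boolean algebra, then $\Spec(P)$ is compact Hausdorff and $a\mapsto U(a)$ is an isomorphism onto its algebra of clopen sets. If $X$ is a compact zero-dimensional Hausdorff space, then each prime filter of clopen subsets of $X$ is the set of clopen neighbourhoods of a point.
\end{stone}

We call $P$ \emph{locally Boolean} if every $a\down$ is a Boolean algebra. These are the semi-Boolean algebras of Steinberg \cite{Ste}. The restriction argument in the next proof is also used in \cite[Section 2]{BJK}.

\begin{lemma}\label{lem:local}
Let $P$ and $Q$ be locally Boolean posets.
\begin{enumerate}[label=(\alph*)]
\item\label{local-a} Each $U(a)$ is compact Hausdorff, and $c\mapsto U(c)$ is an isomorphism from $a\down$ onto the algebra of clopen subsets of $U(a)$.
\item\label{local-b} Suppose that $d\colon P\to Q$ maps each $a\down$ order-isomorphically onto $d(a)\down$. Then a filter $p$ of $P$ is an ultrafilter if and only if $d(p)\up$ is one, and $p\mapsto d(p)\up$ maps $U(a)$ homeomorphically onto $U(d(a))$.
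\end{enumerate}
\end{lemma}
\begin{proof}
Since filters are directed, $p\mapsto p\cap a\down$ and $F\mapsto F\up$ are mutually inverse, inclusion-preserving bijections between the filters of $P$ containing $a$ and the filters of $a\down$. They therefore match ultrafilters with ultrafilters. The sets $U(c)$ with $c\sle a$ form a basis of $U(a)$, so $U(a)$ is homeomorphic to $\Spec(a\down)$, and \ref{local-a} is Stone's Theorem. Under these identifications for $a$ and for $d(a)$, the map $p\mapsto d(p)\up$ is the one induced by the isomorphism $a\down\to d(a)\down$. This gives \ref{local-b}.
\end{proof}

\section{Ample inverse semigroupoids and \texorpdfstring{$\Sigma$}{Sigma}-orders}\label{sec:categories}

\subsection{The category \texorpdfstring{$\Amp$}{Amp*}}

An \emph{inverse semigroupoid} consists of a set $\cS$ of arrows, a set $\cS^{(0)}$ of vertices, surjections $\so,\ra\colon\cS\to\cS^{(0)}$, and an associative product $ab$, defined exactly when $\so(a)=\ra(b)$. We require that $\so(ab)=\so(b)$ and $\ra(ab)=\ra(a)$, and that each $a$ has a unique \emph{inverse} $a^*$, satisfying $aa^*a=a$ and $a^*aa^*=a^*$. In particular $\so(a^*)=\ra(a)$.

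\begin{definition}
An inverse semigroupoid with topologies on $\cS$ and $\cS^{(0)}$ is \emph{ample} if the product and inversion are continuous, $\so$ (and hence $\ra$) is a local homeomorphism, and $\cS^{(0)}$ is locally compact, Hausdorff and zero-dimensional.
\end{definition}

A \emph{bisection} is a set of arrows on which both $\so$ and $\ra$ are injective. For $\cS$ ample, the set $\KB(\cS)$ of compact-open bisections is a basis of $\cS$, and $\so$ maps each of them homeomorphically onto a compact clopen subset of $\cS^{(0)}$. Bisections are Hausdorff, although $\cS$ need not be.

A \emph{homomorphism} $\phi\colon\cS\to\cT$ is a map of arrows such that $\phi(a)\phi(b)$ is defined and equals $\phi(ab)$ whenever $ab$ is defined. It preserves inverses. It also preserves equality of sources, because $\so(a)=\so(b)$ says that $ab^*$ is defined. We call $\phi$ a \emph{covering} if, for every $c\in\cS$, its restriction
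\[\so^{-1}(\so(c))\to\so^{-1}(\so(\phi(c)))\]
is injective (\emph{star-injectivity}) and surjective (\emph{star-surjectivity}). Ample inverse semigroupoids and proper continuous coverings form the category $\Amp$.

\subsection{The category \texorpdfstring{$\Ord$}{Sigma-Ord}}

Let $S$ be an inverse semigroup with zero. The \emph{support} of $a\in S$ is
\[d(a)=\{x\in S:ax\neq0\}.\]
The set $d(S)$ of all supports is a poset under inclusion, with minimum $d(0)=\varnothing$. We have
\begin{equation}\label{eq:d}
d(ab)\subseteq d(b),\qquad\text{with equality if }d(b^*)\subseteq d(a).
\end{equation}
Indeed, $bx\neq0$ implies $b^*bx\neq0$, which under the last hypothesis implies $abx\neq0$. In particular $d(b^*b)=d(b)$, and $a\leq b$ implies $d(a)=d(aa^*b)\subseteq d(b)$.

\begin{definition}[{\cite[Section 5]{Cor}}]
Let $\sle$ be a partial order on $S$ such that $a\sle b$ implies $a\leq b$, $ax\sle bx$ and $xa\sle xb$ for all $x$. Then $(S,\sle)$ is \emph{$\Sigma$-ordered} if the following hold.
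\begin{enumerate}[label=($\Sigma$\arabic*)]
\item\label{S1} $0$ is the minimum for $\sle$.
\item\label{S2} Two elements with a common $\sle$-upper bound have a join.
\item\label{S3} $a(b\vee c)=ab\vee ac$ whenever $b\vee c$ exists.
\item\label{S4} For idempotents $e\sle f$ there is an idempotent $c$ with $e\vee c=f$ and $e\wedge c=0$.
\item\label{S5} $a\vee b$ exists whenever $a^*b=ab^*=0$.
\item\label{S6} Whenever $t\leq a$, there is $z$ with $t\leq z\sle a$ and $d(z)=d(t)$.
\end{enumerate}
\end{definition}

Inversion preserves $\sle$, since $a\sle b$ gives $a^*=b^*ab^*\sle b^*bb^*=b^*$. The next lemma contains the rest of the algebra that we need.

\begin{lemma}\label{lem:support}
If $S$ is $\Sigma$-ordered and $a\in S$, then $a\down$ is a Boolean algebra, and $d$ maps it order-isomorphically onto the principal ideal $d(a)\down$ of $d(S)$.
\end{lemma}
\begin{proof}
Let $f=a^*a$. The elements of $f\down$ are idempotent, and their meets are their products: if $e,g\sle f$, then $eg\sle ef=e$ and $eg\sle fg=g$, while $w\sle e,g$ gives $w=ww\sle eg$. Hence $f\down$ is a Boolean algebra by \ref{S1}--\ref{S4}. So is $a\down$, because $c\mapsto c^*c$ and $e\mapsto ae$ are mutually inverse monotone maps between $a\down$ and $f\down$.

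We know that $d$ is monotone. Suppose that $b,c\sle a$ and $d(b)\subseteq d(c)$, and let $e$ be the complement of $c^*c$ in $f\down$. Then $ce=0$, so $be=0$. Thus $b^*b\wedge e=0$, that is, $b^*b\sle c^*c$, and so $b\sle c$.

Finally, let $b\in S$ satisfy $d(b)\subseteq d(a)$. Then $d(ab^*b)=d(b^*b)=d(b)$ by \eqref{eq:d}, and \ref{S6} applied to $ab^*b\leq a$ yields $z\sle a$ with $d(z)=d(b)$.
\end{proof}

In particular, the element $z$ in \ref{S6} is unique. It is the \emph{interpolator} $a|t$.

\begin{definition}[{\cite[Section 5]{Cor}}]
The morphisms of the category $\Ord$ of $\Sigma$-ordered inverse semigroups are the semigroup homomorphisms $\theta\colon S\to T$ with the following properties.
\begin{enumerate}[label=(M\arabic*)]
\item\label{M1} $\theta(0)=0$.
\item\label{M2} $\theta$ preserves $\sle$.
\item\label{M3} $\theta(a\vee b)=\theta(a)\vee\theta(b)$ whenever $a\vee b$ exists.
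\item\label{M4} If $t\sle\theta(a),\theta(b)$, then $t\sle\theta(c)$ for some $c\sle a,b$.
\item\label{M5} Each $t\in T$ is a finite join of elements $t_i$ with $t_i\sle\theta(a_i)$ for some $a_i\in S$.
\item\label{M6} $\theta(b|a)=\theta(b)|\theta(a)$ whenever $a\leq b$.
\end{enumerate}
\end{definition}

These conditions are expressed in terms of the product and $\sle$ alone. Hence a semigroup isomorphism which is also an order isomorphism for $\sle$ is an isomorphism in $\Ord$.

\subsection{The functor \texorpdfstring{$\KK\colon\Amp^{\mathrm{op}}\to\Ord$}{K}}

For sets of arrows $A$ and $B$, let $AB$ be the set of all defined products $ab$ with $a\in A$ and $b\in B$, and let $A^*=\{a^*:a\in A\}$.

\begin{proposition}\label{prop:Kobjects}
If $\cS$ is ample, then $\KK(\cS)=(\KB(\cS),\subseteq)$ is a $\Sigma$-ordered inverse semigroup. The finite joins which exist in it are unions, and
\begin{equation}\label{eq:interpolator}
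B|A=B\cap\so^{-1}(\so(A))\qquad\text{whenever }A\leq B.
\end{equation}
\end{proposition}
\begin{proof}
Let $A,B\in\KB(\cS)$. If $a\in A$ and $b\in B$ are composable, then either endpoint of $ab$ determines both $a$ and $b$, so $AB$ is a bisection. It is the image of the continuous section $\so(b)\mapsto ab$ of $\so$, whose domain $\so(B\cap\ra^{-1}(\so(A)))$ is compact and open. As $\so$ is a local homeomorphism, $AB$ is compact and open.

The set $A^*$ is an inverse of $A$. Let $B$ be another one. Each $a\in A=ABA$ equals $aba$ for some $b\in B$, since $A$ is a bisection. Then $bab\in BAB=B$ has the same source as $b$, so $bab=b$ and $b=a^*$. Thus $A^*\subseteq B$, and by symmetry $B^*\subseteq A$. So $\KB(\cS)$ is an inverse semigroup, with zero $\varnothing$.

Products preserve inclusion, and $A\subseteq B$ implies $A=BA^*A$. The members of $\KB(\cS)$ inside a given one are its clopen subsets. Hence finite joins are unions and \ref{S1}--\ref{S4} hold. Next, $AB=\varnothing$ if and only if $\so(A)\cap\ra(B)=\varnothing$. This gives \ref{S5}, and shows that $d(A)$ depends only on $\so(A)$. If $A=BA^*A$, then $Z=B\cap\so^{-1}(\so(A))$ is clopen in $B$ and satisfies $\so(Z)=\so(A)$ and $ZA^*A=A$. This proves \ref{S6} and \eqref{eq:interpolator}.
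\end{proof}

\begin{proposition}\label{prop:Kmorphisms}
If $\phi\colon\cS\to\cT$ is a morphism in $\Amp$, then $\KK(\phi)\colon A\mapsto\phi^{-1}(A)$ is a morphism $\KK(\cT)\to\KK(\cS)$ in $\Ord$.
\end{proposition}
\begin{proof}
The set $\phi^{-1}(A)$ is compact and open. By star-injectivity, $\so$ is injective on it and on $\phi^{-1}(A)^*=\phi^{-1}(A^*)$, so it is a bisection.

Clearly $\phi^{-1}(A)\phi^{-1}(B)\subseteq\phi^{-1}(AB)$. Conversely, let $\phi(c)=ab$ with $a\in A$ and $b\in B$. Lift $b$ to an arrow $b'$ with source $\so(c)$, and then $a$ to an arrow $a'$ with source $\ra(b')$. Star-injectivity gives $c=a'b'$. Thus $\KK(\phi)$ is a homomorphism.

Properties \ref{M1}--\ref{M3} hold for any preimage map. For \ref{M4}, let $C\in\KB(\cS)$ lie in $\phi^{-1}(A\cap B)$. Cover the compact set $\phi(C)$ by finitely many members of $\KB(\cT)$ inside $A\cap B$, and take their union. For \ref{M5}, any $C\in\KB(\cS)$ is covered by those of its compact-open subsets which lie in some $\phi^{-1}(A)$, and finitely many suffice. Lastly, star-surjectivity shows that $\so(\phi(c))\in\so(A)$ if and only if $\so(c)\in\so(\phi^{-1}(A))$, which gives \ref{M6} by \eqref{eq:interpolator}.
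\end{proof}

Preimages respect composition and identities, so $\KK$ is a functor.

\section{Duality}

\subsection{The semigroupoid \texorpdfstring{$\PP(S)$}{P(S)}}

Fix a $\Sigma$-ordered inverse semigroup $S$. By Lemma \ref{lem:support}, the posets $(S,\sle)$ and $d(S)$ are locally Boolean. We take
\[\PP(S)=\Spec(S,\sle)\qquad\text{and}\qquad\PP(S)^{(0)}=\Spec(d(S))\]
as our spaces of arrows and vertices. For arbitrary filters $p,q$ of $S$, define
\[p\cdot q=\{ab:a\in p,\ b\in q\}\up,\qquad p^*=\{a^*:a\in p\},\qquad\so(p)=d(p)\up,\qquad\ra(p)=\so(p^*).\]
All four are filters, since the product, inversion and $d$ are monotone. We have $(p\cdot q)^*=q^*\cdot p^*$. The product is associative, as both bracketings of $p\cdot q\cdot w$ equal $\{abc:a\in p,\ b\in q,\ c\in w\}\up$.

By Lemmas \ref{lem:local}\ref{local-b} and \ref{lem:support}, a filter $p$ is an ultrafilter exactly when $\so(p)$ is one, and
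\begin{equation}\label{eq:chart}
\so\colon U(a)\to U(d(a))\quad\text{is a homeomorphism for every }a\in S.
\end{equation}
In particular, \emph{two ultrafilters with the same source and a common element are equal}. This is how we will prove identities between arrows.

\begin{lemma}\label{lem:semigroupoid}
With $p\cdot q$ as the product of ultrafilters satisfying $\so(p)=\ra(q)$, the set $\PP(S)$ is an inverse semigroupoid, in which $p^*$ is the inverse of $p$.
\end{lemma}
\begin{proof}
Let $\so(p)=\ra(q)$. We claim that $\so(p\cdot q)=\so(q)$. Since $d(ab)\subseteq d(b)$, we have $\so(q)\subseteq\so(p\cdot q)$. Conversely, let $a\in p$ and $b\in q$. As $d(a)\in\so(p)=\so(q^*)$, there is $c\in q$ with $d(c^*)\subseteq d(a)$, and we may take $c\sle b$. By \eqref{eq:d},
\[d(c)=d(ac)\subseteq d(ab),\]
so $d(ab)\in\so(q)$. This proves the claim, and therefore $p\cdot q$ is an ultrafilter. Applied to $q^*$ and $p^*$, the claim gives $\ra(p\cdot q)=\ra(p)$.

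If $a\in p$, then $p\cdot p^*\cdot p$ contains $aa^*a=a$ and has source $\so(p)$, so it equals $p$. The same holds with $p^*$ in place of $p$, so $p^*$ is an inverse of $p$.

Let $q$ be any inverse of $p$, and take $a\in p$ and $b\in q$. Then $aba\in p$, so some $c\in p$ satisfies $c\sle a$ and $c\sle aba$. It follows that $c=cc^*(aba)c^*c=cbc$. Hence $bcb$ is an inverse of $c$ in $S$, and $c^*=bcb\in q\cdot p\cdot q=q$. Now $q$ and $p^*$ both contain $c^*$ and have source $\ra(p)$, so $q=p^*$.
\end{proof}

\begin{lemma}\label{lem:ample}
$\PP(S)$ is ample, and $a\mapsto U(a)$ is a semigroup homomorphism $S\to\KB(\PP(S))$.
\end{lemma}
\begin{proof}
Inversion is continuous because $U(a)^*=U(a^*)$. By \eqref{eq:chart}, $\so$ is a surjective local homeomorphism and each $U(a)$ is a bisection. It is compact by Lemma \ref{lem:local}\ref{local-a}. By definition $U(a)U(b)\subseteq U(ab)$. If $p\cdot q\in U(c)$, then $ab\sle c$ for some $a\in p$ and $b\in q$, so $U(a)U(b)\subseteq U(c)$. Thus the product is continuous.

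Now let $w\in U(ab)$. Since $d(ab)\subseteq d(b)$, \eqref{eq:chart} provides $q\in U(b)$ with $\so(q)=\so(w)$. The arrow $w\cdot q^*$ has source $\ra(q)$ and contains $abb^*\leq a$, so $d(a)\in\ra(q)$. By \eqref{eq:chart} again, there is $p\in U(a)$ with $\so(p)=\ra(q)$. Then $p\cdot q$ and $w$ contain $ab$ and have the same source, so they are equal. Therefore $U(a)U(b)=U(ab)$.

It remains to consider the vertex space. The compact Hausdorff open sets $U(d(a))=\so(U(a))$ form a basis of it, and their pairwise intersections
\[\so(U(a))\cap\so(U(b))=\so(U(a)U(b)^*U(b))=\so(U(ab^*b))\]
are compact. So each basic set meets every basic set in a relatively closed subset, and is therefore closed. A space with a basis of clopen compact Hausdorff sets is Hausdorff, locally compact and zero-dimensional.
\end{proof}

\subsection{Reconstruction of \texorpdfstring{$S$}{S} from \texorpdfstring{$\PP(S)$}{P(S)}}

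\begin{proposition}\label{prop:representation}
The map $U\colon S\to\KK(\PP(S))$ is an isomorphism in $\Ord$.
\end{proposition}
\begin{proof}
The map is a monotone homomorphism, so we need to show that it reflects the order and is surjective.

Suppose that $U(a)\subseteq U(b)$. Since filters are directed, the compact set $U(a)$ is covered by finitely many sets $U(c_i)$ with $c_i\sle a,b$. Their join $c=\bigvee_i c_i$ exists by \ref{S2}, and satisfies $c\sle a,b$ and $U(c)=U(a)$. By Lemma \ref{lem:local}\ref{local-a}, $a=c\sle b$.

Every compact-open bisection is a finite union of basic sets. By induction, it suffices to show that a bisection of the form $U(a)\cup U(b)$ lies in the image of $U$. This bisection is Hausdorff, so $U(b)\setminus U(a)$ is clopen in $U(b)$. By Lemma \ref{lem:local}\ref{local-a} we may therefore shrink $b$ and assume that $U(a)$ and $U(b)$ are disjoint. Their sources are then disjoint, and so are their ranges, whence $U(ab^*)=U(a^*b)=\varnothing=U(0)$. Thus $ab^*=a^*b=0$, and $c=a\vee b$ exists by \ref{S5}. Lemma \ref{lem:local}\ref{local-a}, applied to $c\down$, gives $U(c)=U(a)\cup U(b)$.
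\end{proof}

\begin{remark}
In \cite{Cor}, the interpolator $a|t$ is also required to have the same left annihilator as $t$. This is automatic. By Proposition \ref{prop:representation} it is enough to check it for bisections, where $A=BA^*A$ and \eqref{eq:interpolator} give $\ra(B|A)=\ra(A)$. So our interpolators and morphisms are exactly those of \cite{Cor}.
\end{remark}

\subsection{Reconstruction of morphisms}

\begin{proposition}\label{prop:full}
Let $\cS$ and $\cT$ be ample. Every morphism $\theta\colon\KK(\cT)\to\KK(\cS)$ in $\Ord$ equals $\KK(\phi)$ for a unique morphism $\phi\colon\cS\to\cT$ in $\Amp$.
\end{proposition}
\begin{proof}
For $c\in\cS$, let $F_c=\{A\in\KB(\cT):c\in\theta(A)\}$. This set is nonempty by \ref{M5} and upward closed by \ref{M2}. It is directed by \ref{M4}, applied to a compact-open neighbourhood of $c$ inside $\theta(A)\cap\theta(B)$. Fix $A_0\in F_c$. By \ref{M1} and \ref{M3}, $F_c\cap A_0\down$ is a prime filter of clopen subsets of $A_0$, so it consists of the clopen neighbourhoods of a point $\phi(c)\in A_0$. Taking upward closures, we get $F_c=\{A:\phi(c)\in A\}$. In other words,
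\[\theta(A)=\phi^{-1}(A)\qquad\text{for all }A\in\KB(\cT).\]
This equation determines $\phi$, as it forces $\{\phi(c)\}=\bigcap F_c$. It also shows that $\phi$ is continuous. Three properties remain.

\emph{$\phi$ is proper.} Each restriction $\phi^{-1}(A)\to A$ is a continuous map between compact Hausdorff spaces. The sets $A$ form an open cover of $\cT$, so $\phi$ is closed and has compact fibres. Any such map is proper: if $K$ is compact and $\mathcal{V}$ is an open cover of $\phi^{-1}(K)$ closed under finite unions, then the open sets $\cT\setminus\phi(\cS\setminus V)$, $V\in\mathcal{V}$, cover $K$, and a finite subcover gives one of $\mathcal{V}$.

\emph{$\phi$ is a homomorphism.} Let $c_1c_2$ be defined. For all $A_1\in F_{c_1}$ and $A_2\in F_{c_2}$ we have $c_1c_2\in\theta(A_1)\theta(A_2)=\theta(A_1A_2)$, so $\phi(c_1c_2)\in A_1A_2$. The $A_i$ may be taken arbitrarily small and $\cT^{(0)}$ is Hausdorff, so $\phi(c_1c_2)$ has the range of $\phi(c_1)$ and the source of $\phi(c_2)$. Now fix $A_1$ and $A_2$, and write $\phi(c_1c_2)=a_1a_2$ with $a_i\in A_i$. As the $A_i$ are bisections, $a_1=\phi(c_1)$ and $a_2=\phi(c_2)$.

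\emph{$\phi$ is a covering.} Two arrows with the same image lie in a common bisection $\theta(A)$, which proves star-injectivity. For star-surjectivity, let $c\in\cS$ and $t\in\cT$ satisfy $\so(t)=\so(\phi(c))$. Choose $A,B\in\KB(\cT)$ with $t\in A$ and $\phi(c)\in B$, and let $C=BA^*A\leq B$. Then $\so(C)=\so(A)\cap\so(B)$, so $\phi(c)\in B|C$ by \eqref{eq:interpolator}. By \ref{M6}, $c\in\theta(B)|\theta(C)$, and hence
\[\so(c)\in\so(\theta(C))=\so(\theta(BA^*)\theta(A))\subseteq\so(\theta(A)).\]
Take $c'\in\theta(A)$ with $\so(c')=\so(c)$. Then $\phi(c')$ and $t$ lie in $A$ and have the same source, so $\phi(c')=t$.
\end{proof}

\subsection{The dual equivalence}

The functor $\KK$ is essentially surjective by Proposition \ref{prop:representation}, and fully faithful by Proposition \ref{prop:full}. It is therefore an equivalence.

A quasi-inverse sends $S$ to $\PP(S)$, and sends $\theta\colon S\to T$ to the unique morphism $\phi\colon\PP(T)\to\PP(S)$ with $\phi^{-1}(U(a))=U(\theta(a))$ for all $a\in S$. This condition says that $a\in\phi(q)$ if and only if $\theta(a)\in q$, that is, $\phi(q)=\theta^{-1}(q)$. We have proved Cordeiro's theorem, in the following explicit form.

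\begin{theorem}[Stone duality for ample inverse semigroupoids]
There is a dual equivalence between $\Amp$, the category of ample inverse semigroupoids with proper continuous covering homomorphisms, and $\Ord$, the category of $\Sigma$-ordered inverse semigroups. It is given on objects by
\[\cS\mapsto(\KB(\cS),\subseteq)\qquad\text{and}\qquad S\mapsto\Spec(S,\sle),\]
and on morphisms, in both directions, by taking preimages.
\end{theorem}

\begin{thebibliography}{99}

\bibitem{BJK} T.~Bice, M.~Jones and G.~Kudryavtseva, \emph{Steinberg algebras of ample semicategories and their Boolean-Cartan restriction semigroups}, arXiv:2606.30198, 2026.

\bibitem{CG} R.~Cockett and R.~Garner, \emph{Generalising the \'etale groupoid--complete pseudogroup correspondence}, Adv. Math. \textbf{392} (2021), 108030.

\bibitem{Cor} L.~G.~Cordeiro, \emph{\'Etale inverse semigroupoids -- the fundamentals}, arXiv:1902.09375, 2019. (Our references and comparisons are to this version.)

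\bibitem{Kud} G.~Kudryavtseva, \emph{Relating ample and biample topological categories with Boolean restriction and range semigroups}, arXiv:2410.22181, 2024.

\bibitem{KL16} G.~Kudryavtseva and M.~V.~Lawson, \emph{Boolean sets, skew Boolean algebras and a non-commutative Stone duality}, Algebra Universalis \textbf{75} (2016), 1--19.

\bibitem{KL17} G.~Kudryavtseva and M.~V.~Lawson, \emph{A perspective on non-commutative frame theory}, Adv. Math. \textbf{311} (2017), 378--468.

\bibitem{Law98} M.~V.~Lawson, \emph{Inverse semigroups: the theory of partial symmetries}, World Scientific, 1998.

\bibitem{Law10} M.~V.~Lawson, \emph{A noncommutative generalization of Stone duality}, J. Aust. Math. Soc. \textbf{88} (2010), 385--404.

\bibitem{Law22} M.~V.~Lawson, \emph{Non-commutative Stone duality}, Semigroups, algebras and operator theory, Springer, 2023, 11--66; arXiv:2207.02686.

\bibitem{LL} M.~V.~Lawson and D.~H.~Lenz, \emph{Pseudogroups and their \'etale groupoids}, Adv. Math. \textbf{244} (2013), 117--170.

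\bibitem{LMS} M.~V.~Lawson, S.~W.~Margolis and B.~Steinberg, \emph{The \'etale groupoid of an inverse semigroup as a groupoid of filters}, J. Aust. Math. Soc. \textbf{94} (2013), 234--256.

\bibitem{Lenz} D.~H.~Lenz, \emph{On an order-based construction of a topological groupoid from an inverse semigroup}, Proc. Edinb. Math. Soc. \textbf{51} (2008), 387--406.

\bibitem{Ste} B.~Steinberg, \emph{A groupoid approach to discrete inverse semigroup algebras}, Adv. Math. \textbf{223} (2010), 689--727.

\bibitem{Stone} M.~H.~Stone, \emph{Applications of the theory of Boolean rings to general topology}, Trans. Amer. Math. Soc. \textbf{41} (1937), 375--481.

\end{thebibliography}

\end{document}
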